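\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title{Sylvester--Gallai configurations in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spa}{\mathop{\mathrm{span}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Suppose that $m$ points over a field of characteristic $p$ have the property that any $k$ independent ones span a further point of the set. We show that their span has dimension $O(k+k\log_p m)$, as conjectured by Saxena and Seshadhri. We also prove the sharp fractional Sylvester--Gallai theorem in characteristic $p$, and show that Kelly's theorem holds as soon as $p>13m^{3/2}$.
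\end{abstract}
\maketitle

\section{Introduction}

Our subject is the Sylvester--Gallai problem over a field $F$ of characteristic $p>0$, which asks how large the span of a set of points can be when the set has many short linear dependencies. Points and lines are subspaces of dimension one and two in a vector space over $F$, and the \emph{rank} of a set of points is the dimension of its span.

A finite set $X$ of points is \emph{$k$-closed} if the span of any $k$ independent points of $X$ contains a further point of $X$. Thus $2$-closed sets are those with no two-point line. Let $\SG_k(F,m)$ be the largest rank of a $k$-closed set of at most $m$ points. In their work on depth-three polynomial identities, Saxena and Seshadhri \cite{SS} made the following conjecture. (All implicit constants in this article are absolute.)

\begin{conjecture}\label{conj}
If $F$ has characteristic $p>0$ then
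\[
\SG_k(F,m)\lesssim k+k\log_p m .
\]
\end{conjecture}

The logarithm is needed. Take $k-1$ copies of the projective space of $\mathbb F_p^s$, placed in independent subspaces. This set is $k$-closed, has fewer than $2kp^{s-1}$ points, and has rank $(k-1)s$.

It is shown in \cite{SS} that $\SG_k(F,m)\lesssim k\log m$ for every field, a bound which does not improve as $p$ grows. For $k=2$ and $F=\mathbb F_p$, Bhattacharyya, Dvir, Saraf and Shpilka \cite{BDSS} obtained $O(\log_pm)+p^{O(1)}$, which is an improvement only when $p$ is below a power of $\log m$. Results over $\mathbb C$ can be transferred by the standard lifting arguments, but these need $p$ to be at least exponential in $m$. We prove the conjecture for all $k$, $m$ and $p$.

\begin{theorem}\label{mainthm}
Suppose that $m\ge k\ge2$ and that $F$ has characteristic $p>0$. Then
\[
\SG_k(F,m)\lesssim k\Big(1+\frac{\log(m/k)}{\log p}\Big).
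\]
\end{theorem}

By the example above, this is the true order of magnitude. Together with the reduction in \cite{SS}, it bounds the rank of a simple minimal depth-three identity with $k$ terms of degree $d$ by $O(k^2(1+\log_pd))$.

The scheme of the proof comes from R. Oberlin's work on unions of lines in $F^n$ \cite{Ob}, which iterates Wolff's hairbrush argument \cite{Wo}. Oberlin selects planes in which a family concentrates, so that what remains obeys a Wolff-type axiom. He then foliates the space by larger planes through a selected one, and estimates the leaves recursively. We use the same steps to show that, after $O(k)$ dimensions have been spent, every leaf has at least $p^c$ points.

The method also handles the fractional problem. A set $X$ of $n$ points is a \emph{$\delta$-Sylvester--Gallai configuration} if for each $x\in X$ there are at least $\delta n$ points $y\in X\setminus\{x\}$ such that the line $x+y$ contains a third point of $X$. Over $\mathbb C$ such a set has rank $O(1/\delta)$, by Dvir, Saraf and Wigderson \cite{DSW}, improving on \cite{BDWY}. Over $\mathbb F_p$ the bound from \cite{BDSS} is $O(\delta^{-1}\log_pn)+(p/\delta)^{O(1)}$. We replace the last term by $O(1/\delta)$ and allow any field of characteristic $p$.

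\begin{theorem}\label{fracthm}
Suppose that $0<\delta\le1$, that $\delta n\ge1$, and that $X$ is a $\delta$-Sylvester--Gallai configuration of $n$ points in characteristic $p>0$. Then $X$ has rank
\[
\lesssim\frac1\delta\Big(1+\frac{\log(\delta n)}{\log p}\Big).
\]
\end{theorem}

Taking about $1/\delta$ independent projective spaces shows that this is also sharp.

Kelly \cite{Ke} proved that a $2$-closed set over $\mathbb C$ has rank at most three. His conclusion persists when $p$ is only polynomially large.

\begin{theorem}\label{kellythm}
A $2$-closed set of $n$ points in characteristic $p>13n^{3/2}$ has rank at most three.
\end{theorem}

The exponent $3/2$ may not be optimal, but it cannot be lowered below $1$. Indeed, for $p\equiv1\pmod3$ let $Y\subset\mathbb F_p^3$ represent the nine points of the Hesse configuration. Then $Y\times\mathbb F_p$ represents a $2$-closed set of $9p$ points and rank four.

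Lewko \cite{Le} and Miao and Xie \cite{MX} have recently proved the Szemer\'edi--Trotter estimate in positive characteristic. That estimate controls lines with many points and places no direct restriction on lines with three. It is not used here.

Section \ref{prsection} collects the tools, including the algebraic estimate at the root of the recursion, and proves Theorem \ref{kellythm}. Section \ref{triplesection} extends that estimate to configurations of arbitrary size. Theorems \ref{mainthm} and \ref{fracthm} are proved in Sections \ref{closedsection} and \ref{fracsection}.

\section{Preliminaries}\label{prsection}

Projection from a subspace identifies points, so we allow repetitions. A \emph{configuration} $X$ is a finite family of points of a finite-dimensional space $V$. Its members are called elements, and $|\cdot|$ counts elements.

The subspaces $W+x$ foliate the complement of a subspace $W$. For $x\in X\setminus W$, the \emph{leaf} of $x$ over $W$ consists of the elements of $X$ which lie in $W+x$ but not in $W$. We write $X/W$ for the configuration in $V/W$ formed by the images of the elements of $X\setminus W$.

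Our substitute for the Wolff axiom is the following. We call $X$ \emph{$K$-sparse} if
\[
|X\cap W|\le K\dim W\qquad\text{for every subspace }W.
\]
The first lemma plays the part of the selection lemma in \cite{Ob}.

\begin{lemma}\label{select}
Let $X$ be a configuration, $W$ a subspace and $A>0$. There is a subspace $D\supset W$ such that $X/D$ is $A$-sparse and
\[
|X\cap D|-A\dim D\ge|X\cap W|-A\dim W.
\]
\end{lemma}

\begin{proof}
Take $D\supset W$ maximizing the left side.
\end{proof}

Suppose that $X$ is $K$-sparse, that $D_0=0$, and that $D_j$ is obtained by applying the lemma to $D_{j-1}+W_j$ with $A=2K$. Then $|X\cap D_j|-2K\dim D_j\ge-2K\sum_{i\le j}\dim W_i$, so
\begin{equation}\label{selectdim}
K^{-1}|X\cap D_j|\le\dim D_j\le2\sum_{i\le j}\dim W_i .
\end{equation}

A \emph{triple} is a set of three elements which are distinct collinear points. A \emph{triple system} $\T$ is a set of triples, any two of which share at most one element. The \emph{degree} of an element is the number of triples of $\T$ containing it. A triple \emph{survives} in $X/D$ if its line meets $D$ trivially. The surviving triples form a triple system on $X/D$.

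\begin{lemma}\label{survive}
If $X/D$ is $A$-sparse, then each $x\in X\setminus D$ belongs to at most $A$ triples of $\T$ which do not survive. If all degrees are at most $r$, then at most $r|X\cap D|+A|X|$ triples do not survive.
\end{lemma}

\begin{proof}
Such a triple through $x$ lies in $D+x$ and has at most one element in $D$. It therefore contains a second element of the leaf of $x$, and this element determines the triple. The leaf has at most $A$ elements.
\end{proof}

If the distinct points of $X$ on a line $\ell$ have multiplicities $m_1\ge m_2\ge\cdots$, put
\[
b(\ell)=\sum_{2\le i<j}m_im_j .
\]

\begin{lemma}\label{linecount}
The largest triple system on $X\cap\ell$ has between $b(\ell)/9$ and $b(\ell)$ triples. In particular, $h\ge3$ distinct collinear points carry a system of at least $\binom h2/27$ triples.
\end{lemma}

\begin{proof}
Every triple contains a pair avoiding the first point, which gives the upper bound. For the lower bound, group the points according to their index modulo $3$. The groups have sizes $g_1\ge g_2\ge g_3$, and
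\[
b(\ell)\le(m_2+m_3+\cdots)(m_3+m_4+\cdots)\le9g_2g_3.
\]
Number the elements of each group from $0$, and use the triples $(i+j\bmod g_1,\,i,\,j)$ with $i<g_2$ and $j<g_3$.
\end{proof}

We now come to the root estimate. With $w=\sum_im_i$ and $w_*=\max(m_1,w/2)$, put
\[
s(\ell)=\sum_{i<j}m_im_j-w_*(w-w_*).
\]
Then
\begin{equation}\label{sb}
s(\ell)\ge b(\ell)/2 .
\end{equation}
Indeed, $s(\ell)=b(\ell)$ if $m_1\ge w/2$. Otherwise $w'=w-m_1$ exceeds $m_1$, and we have $s(\ell)=b(\ell)-(w'-m_1)^2/4$ and $b(\ell)\ge w'(w'-m_1)/2$.

\begin{lemma}\label{root}
Let $X$ be a $K$-sparse configuration of $n$ elements and rank $d$, whose distinct points have multiplicities $m_a$. Let $\mu$ be a positive integer with $\mu n<p$. Then there are integers $e_1,\dots,e_d$ such that
\[
0\le e_j\le\mu K+(d-1)n,\qquad\sum_je_j=\mu n,
\]
and
\begin{equation}\label{rooteq}
\sum_\ell s(\ell)\le\frac12\Big(\mu^{-2}\sum_je_j^2-\sum_am_a^2\Big).
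\end{equation}
The sum on the left is over the lines spanned by $X$.
\end{lemma}

This is a characteristic $p$ counterpart of the inequality of de Borbon and Panov \cite{dBP} for complex hyperplane arrangements, which they obtain from the Bogomolov--Gieseker inequality. Our proof uses modules modelled on Ziegler's multiarrangements \cite{Zi} and compares local and restricted exponents in the spirit of \cite{Yo,ATW}. It ends with a Wronskian argument of a classical kind (compare \cite{GK}).

\begin{proof}
Extending scalars, assume that $F$ is infinite and that $X$ spans $V$. Let vectors $u_a$ represent the distinct points, and put $\mu_a=\mu m_a$. Given nonzero linear forms $\lambda_a$ in a polynomial ring $S$, let $M$ and $N$ be the kernel and cokernel of the graded map
\begin{equation}\label{themap}
S\otimes V^*\to\bigoplus_aS/(\lambda_a^{\mu_a}),\qquad\theta\mapsto(\theta(u_a))_a .
\end{equation}

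\medskip\noindent{\bf Step 1 (two variables).}
Suppose that $S$ has two variables and that no two $\lambda_a$ are proportional. By the Chinese remainder theorem \eqref{themap} is onto in large degrees, so $\dim N<\infty$. The target has positive depth, so $M$ is free, with a homogeneous basis of degrees $e_1\le\dots\le e_d$. The Hilbert series of $N$ is
\[
\frac{\sum_j(T^{e_j}-1)-\sum_a(T^{\mu_a}-1)}{(1-T)^2},
\]
and it is a polynomial. Expanding at $T=1$ gives
\begin{equation}\label{binary}
\sum_je_j=\sum_a\mu_a,\qquad\dim N=\frac12\Big(\sum_je_j^2-\sum_a\mu_a^2\Big).
\end{equation}

\medskip\noindent{\bf Step 2 (three variables).}
Choose a linear map $\phi$ from $V$ to the linear forms of $S=F[\xi,\eta,\zeta]$ which preserves the independence of any three or fewer $u_a$. Put $\lambda_a=\phi(u_a)$. Choose coordinates so that $\zeta$ is not in the span of any two or fewer $\lambda_a$, and so that $\lambda_a|_{\zeta=0}$ is proportional to $\xi-t_a\eta$. The $t_a$ are then distinct.

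The module $\bar N=N/\zeta N$ is the cokernel from Step 1 for the forms $\xi-t_a\eta$. Let $e_j$ be the corresponding degrees. Since $N_i/\zeta N_{i-1}=\bar N_i$, every graded piece of $N$ has dimension at most $\dim\bar N$.

For a line $\ell$, keeping only the indices with $u_a\in\ell$ gives a quotient $N^\ell\otimes F[\zeta]$ of $N$. Here $N^\ell$ is the cokernel from Step 1 for the space $\ell$ and the ring generated by $\phi(\ell)$. These quotients are supported at distinct points of the projective plane, so $N$ maps onto their direct sum in large degrees. Hence
\[
\sum_\ell\dim N^\ell\le\dim\bar N .
\]

Index the points on $\ell$ so that $m_1$ is the largest multiplicity, and let $e\le e'$ be the two degrees for $\ell$. By \eqref{binary}, $e+e'=\mu w$ and $\dim N^\ell=\mu^2\sum_{i<j}m_im_j-ee'$. If $0\ne\theta_0\in\ell^*$ annihilates $u_1$, then $\theta_0\prod_{i\ge2}\lambda_i^{\mu_i}$ is in the kernel for $\ell$. So $e\le\mu(w-w_*)$, and $\dim N^\ell\ge\mu^2s(\ell)$. Applying \eqref{binary} to $\bar N$ gives \eqref{rooteq}.

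\medskip\noindent{\bf Step 3 (the degrees).}
Set $\xi=t$, $\eta=1$ and $\zeta=0$. We obtain a basis $\theta_1,\dots,\theta_d$ of the $F[t]$-module
\[
\{\theta\in F[t]\otimes V^*:\ (t-t_a)^{\mu_a}\text{ divides }\theta(u_a)\text{ for all }a\}.
\]
We have $\deg\theta_j\le e_j$, and each member of degree at most $e$ is a combination of the $\theta_j$ with $e_j\le e$. With $P=\prod_a(t-t_a)$, the vector $P\theta_j'$ is a member of degree less than $e_j+n$.

Let $i<d$ be the largest index with $e_{i+1}-e_i\ge n$, or $i=0$ if there is none. It suffices to show that $e_{i+1}\le\mu K$. For $i=0$ this follows from $de_1\le\mu n\le\mu Kd$.

For $i>0$, each $P\theta_j'$ with $j\le i$ is a combination of $\theta_1,\dots,\theta_i$. So the derivative of $\omega=\theta_1\wedge\dots\wedge\theta_i$ is proportional to $\omega$, and the ratios of the coordinates of $\omega$ have derivative zero. These coordinates have degree at most $\mu n<p$, so the ratios are constant. Thus $\omega=f(t)\omega_0$, where $f$ is a polynomial and $\omega_0$ represents the annihilator of a subspace $W\subset V$ of dimension $d-i$.

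If $u_a\notin W$, contracting $\omega$ with $u_a$ shows that $(t-t_a)^{\mu_a}$ divides $f$. Hence $e_1+\dots+e_i\ge\mu(n-|X\cap W|)$, and
\[
(d-i)e_{i+1}\le e_{i+1}+\dots+e_d\le\mu|X\cap W|\le\mu K(d-i).\qedhere
\]
\end{proof}

\begin{corollary}\label{small}
If $X$ is $K$-sparse and $|X|^3<p$, then every triple system on $X$ has at most $2K|X|$ triples.
\end{corollary}

\begin{proof}
Take $\mu=n^2$, where $n=|X|\ge1$. Then $e_j\le\mu(K+1)\le2\mu K$. By Lemma \ref{linecount}, \eqref{sb} and \eqref{rooteq}, the number of triples is at most $\mu^{-2}\sum_je_j^2\le2Kn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kellythm}]
Suppose not. Passing to a subspace, we may assume that the set $X$ has rank four. If $x\in X\setminus W$, then $W+x$ contains at least twice as many points of $X$ as $W$ does. So $X$ is $n/4$-sparse.

Apply Lemma \ref{root} with $\mu=\lfloor12\sqrt n\rfloor+1$. The four numbers $e_j-\mu n/4$ have sum zero and are at most $3n$, so the sum of their squares is at most $108n^2$. A line with $h\ge3$ points has $s(\ell)=h(h-2)/4\ge\binom h2/4$. Thus \eqref{rooteq} gives
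\[
\frac{n(n-1)}8\le\frac{n^2}8+\frac{54n^2}{\mu^2}-\frac n2 .
\]
This says that $\mu^2\le144n$, a contradiction.
\end{proof}

We finish with the one substantial result that we quote.

\begin{lemma}[Huh, Schr\"oter and Wang \cite{HSW}]\label{hsw}
Let $\B$ be a uniformly random basis of a matroid, and let $x\ne y$ be elements. Then
\[
\PP(x,y\in\B)\,\PP(x,y\notin\B)\le2\,\PP(x\in\B,\,y\notin\B)\,\PP(x\notin\B,\,y\in\B).
\]
Consequently $\PP(x,y\in\B)\le2\,\PP(x\in\B)\,\PP(y\in\B)$.
\end{lemma}

\section{Collinear triples}\label{triplesection}

In Corollary \ref{small} the whole configuration must be small compared with $p$. That is not enough when $k$ or $1/\delta$ exceeds $p$, so we replace it by a condition on the sparsity alone.

\begin{proposition}\label{sparseprop}
There is an absolute $c_0>0$ such that if $X$ is $K$-sparse and $K\le c_0p^{1/18}$, then every triple system $\T$ on $X$ satisfies $|\T|\lesssim K|X|$.
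\end{proposition}

We will apply this in the following form.

\begin{corollary}\label{bases}
Let $X$ be a configuration of rank $d$, and let $\B$ be a uniformly random basis chosen from its elements. Let $X'\subset X$ be a subfamily whose $n'$ distinct points form a $K$-sparse set, where $K\le c_0p^{1/18}/2$. Then for any triple system $\T$ on $X'$, the expected number of triples with two elements in $\B$ is $\lesssim d+n'/K$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{bases} assuming Proposition \ref{sparseprop}]
For each point $a$ of $X'$, let $w_a$ be the probability that $\B$ contains a copy of $a$. Form a configuration $Y$ in which $a$ has multiplicity $\lceil Kw_a\rceil$. The $w_a$ in any subspace sum to at most its dimension, so $Y$ is $2K$-sparse and $|Y|\le Kd+n'$. By Lemma \ref{linecount} and the proposition,
\[
\sum_\ell b(\ell)\lesssim K|Y|,
\]
where $b$ is computed in $Y$.

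The three pairs in a triple $\tau$ span the same line, so they lie in $\B$ with the same probability $\pi_\tau$. Each triple on a line $\ell$ contains a pair avoiding the point of largest multiplicity in $Y\cap\ell$, and different triples give different pairs. Summing Lemma \ref{hsw} over these pairs, we get $\sum_{\tau\subset\ell}\pi_\tau\le2K^{-2}b(\ell)$. Now sum over $\ell$.
\end{proof}

The proof of the proposition has two parts. A triple system is sparse on every small set of elements. This allows us to create many new triples by projecting from a few random elements, and repeating the projection leads to a contradiction.

\begin{lemma}\label{local}
Let $\T$ be a triple system on a $K$-sparse configuration $X$, and let $U\subset X$ satisfy $(2K|U|)^3<p$. Then at most $34K|U|$ triples have two or more elements in $U$.
\end{lemma}

\begin{proof}
Discard the other triples, and assume that $U$ spans $V$. Let $X_j$ be $X$ with each element of $U$ replaced by $2^j$ copies. Put $D_0=0$. For $j\ge1$, obtain $D_j\supset D_{j-1}$ from Lemma \ref{select} applied to $X_j$ with $A=2K$. Each $X_j/D_j$ is $2K$-sparse, so $D_j=V$ once $2^j>2K$. Also
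\[
2K(\dim D_j-\dim D_{j-1})\le|X\cap D_j|-|X\cap D_{j-1}|+2^j|U\cap(D_j\setminus D_{j-1})|.
\]
Multiply by $2^{-j}$, sum by parts, and use $|X\cap D_j|\le K\dim D_j$. This gives
\begin{equation}\label{parts}
K\sum_{j\ge1}2^{-j}\dim D_j\le2|U|.
\end{equation}

Consider the triples contained in $D_{j+1}$ but not in $D_j$. Each has an element in $U\cap(D_{j+1}\setminus D_j)$. By Lemma \ref{survive}, those which do not survive in $X/D_j$ number at most $2K|U|$ in total over all $j$.

Each surviving triple gives $2^j$ triples on $(X_j\cap D_{j+1})/D_j$: for $1\le i\le2^j$, replace each of its elements in $U$ by the $i$th copy. Together these form a triple system. The configuration is $2K$-sparse and has at most $2K\dim D_{j+1}\le2K|U|$ elements. By Corollary \ref{small}, there are at most $2^{-j}\cdot8K^2\dim D_{j+1}$ surviving triples. By \eqref{parts}, these bounds sum to at most $32K|U|$.
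\end{proof}

Say that $(K,r)$ is \emph{realized} if some nonempty $K$-sparse configuration over $F$ carries a triple system with all degrees at least $r$. For this it suffices to have $|\T|\ge r|X|>0$, as one sees by repeatedly deleting elements of degree less than $r$.

\begin{lemma}\label{regular}
If $(K,r)$ is realized and $r\ge16K$ is an integer, then some nonempty $8K$-sparse configuration carries a triple system with all degrees between $r/48$ and $r$.
\end{lemma}

\begin{proof}
Let $X$ realize $(K,r)$, and put $n=|X|$. Choose $r$ triples through each element and discard all others. Replace each $x$ by $\lceil\deg(x)/r\rceil$ copies, sharing out its triples so that each copy has degree at most $r$. The new configuration $\tilde X$ has at most $4n$ elements.

Apply Lemma \ref{select} to $\tilde X$ with $W=0$ and $A=8K$. Then $\dim D\le n/(2K)$, so $|X\cap D|\le n/2$. By Lemma \ref{survive}, each element of $X\setminus D$ lies in at least $r/2$ surviving triples. Thus $\tilde X/D$ carries at least $rn/12\ge r|\tilde X/D|/48$ triples. Now delete elements of degree less than $r/48$.
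\end{proof}

We write $\Gamma(x)$ for the set of elements which share a triple with $x$. For $y\in\Gamma(x)$, we write $x*y$ for the third element of that triple.

\begin{lemma}\label{amplify}
There are absolute constants $C,c>0$ with the following property. Suppose that a nonempty $K$-sparse configuration $X$ carries a triple system $\T$ with all degrees between $r/48$ and $r$, where $r\ge CK$ and $(8Kr)^3<p$. Then $(2K,cr^2/K)$ is realized.
\end{lemma}

\begin{proof}
Put $n=|X|$, so that $rn/144\le|\T|\le rn$. Let $J=\lfloor\epsilon r/K\rfloor$, where $0<\epsilon<1$ is a small constant to be chosen. Let $S_1,\dots,S_J$ be independent random subsets of $X$, each containing each element independently with probability $1/r$.

Fix an ordering of each triple. A \emph{candidate} consists of a triple $\tau=(x_1,x_2,x_3)$, an index $j\le J$, and three distinct \emph{seeds} $y_i\in\Gamma(x_i)$. It is \emph{active} if its seeds lie in $S_j$, and its \emph{image} is
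\[
(x_1*y_1,\ x_2*y_2,\ x_3*y_3).
\]
Two candidates \emph{conflict} if two entries of one image equal two entries of the other.

We claim that, given that a candidate with index $j$ is active, the expected number of active candidates conflicting with it is $O(1)$. Fix the two shared entries $z,z'$ and their positions. A conflicting candidate is then determined by its index $j'$ and its seeds
\[
y\in\Gamma(z),\qquad y'\in\Gamma(z'),\qquad y''\in\Gamma(x*x'),
\]
where $x=z*y$ and $x'=z'*y'$ must share a triple. If $j'=j$, each seed in turn has at most $2r$ possible values, of which at most three are already known to lie in $S_j$. This contributes at most $5^3$ to the expectation. If $j'\ne j$, Lemma \ref{local} with $U=\Gamma(z)\cup\Gamma(z')$ leaves $O(Kr)$ possibilities for $(x,x')$. This contributes $\lesssim J\cdot Kr\cdot r\cdot r^{-3}\le1$, and the claim follows.

There are at most $8r^3J|\T|$ candidates, each active with probability $r^{-3}$. So the expected number of conflicting pairs of active candidates is $O(Jrn)$. The three sets $\Gamma(x_i)$ contain disjoint subsets of size $\lfloor r/72\rfloor$, so each pair $(\tau,j)$ has an active candidate with probability $\gtrsim1$. Hence there is an outcome for which, with constants independent of $\epsilon$:
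\begin{itemize}
\item $\gtrsim Jrn$ pairs $(\tau,j)$ have an active candidate;
\item there are $O(Jrn)$ conflicting pairs of active candidates;
\item $|S_1\cup\dots\cup S_J|\lesssim Jn/r\le\epsilon n/K$.
\end{itemize}

Apply Lemma \ref{select} to the span of $\bigcup_jS_j$ with $A=2K$. By \eqref{selectdim} and Lemma \ref{survive}, only $O(\epsilon+K/r)rn$ triples fail to survive in $X/D$. If $\epsilon$ is small and $C$ is large, there remain $\gtrsim Jrn$ pairs $(\tau,j)$ with $\tau$ surviving and with an active candidate. Select one active candidate for each. By Tur\'an's theorem, some $\gtrsim Jrn$ of the selected candidates are pairwise free of conflicts.

Since the seeds lie in $D$, the elements $x_i$ and $x_i*y_i$ give the same point of $V/D$. The images of our candidates therefore form a triple system on the $2K$-sparse configuration $X/D$, with $\gtrsim(r^2/K)n$ triples.
\end{proof}

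\begin{proof}[Proof of Proposition \ref{sparseprop}]
We first note the crude bound
\begin{equation}\label{crude}
r<5K^2\qquad\text{whenever $(K,r)$ is realized.}
\end{equation}
To see it, choose each element independently with probability $1/(4K)$. By sparsity, the span of the chosen elements contains on average at most a quarter of all elements. But it contains any given element with probability at least $1-(1-(4K)^{-2})^r$.

Let $\Lambda$ be a large absolute integer. By Lemmas \ref{regular} and \ref{amplify}, if $(K,r)$ is realized, $r\ge\Lambda K$ is an integer and $(64Kr)^3<p$, then $(16K,16^3r)$ is realized.

We may assume that $K$ is a positive integer, and that $c_0$ is so small that $(64\Lambda K^6)^3<p$. Suppose that $(K,\Lambda K)$ is realized. The preceding step applies to the pair $(16^iK,16^{3i}\Lambda K)$ as long as $16^i\le K$. So this pair is realized for the first $i$ with $16^i>K$. But then $16^{3i}\Lambda K>\Lambda(16^iK)^2$, contrary to \eqref{crude}. Hence $|\T|\le\Lambda K|X|$.
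\end{proof}

\section{Closed sets}\label{closedsection}

Theorem \ref{mainthm} is obtained by iteration from the following.

\begin{proposition}\label{elemprop}
There is an absolute integer $C_0$ with the following property. Suppose that $K=1$ or $K\le c_0p^{1/18}/4$, and that $X$ is a $K$-sparse set of distinct points of rank $d\ge C_0k$. Then $X$ has $k$ independent points whose span contains no other point of $X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainthm} assuming Proposition \ref{elemprop}]
Let $K=\max(1,\lfloor c_0p^{1/18}/4\rfloor)$, so that $\log(K+1)\gtrsim\log p$. Let $X$ be $k$-closed. We claim that there is a subspace $W$ with $\dim W\le C_0k$ over which every leaf has more than $K$ points. (This holds vacuously if $X\subset W$.)

If not, start from $W_0=0$ and obtain $W_{i+1}$ from $W_i$ by adjoining a leaf with at most $K$ points, until $i=d=C_0k$. For any subspace $U$, the intersection $U\cap W_i$ gains points of $X$ only when its dimension increases, and then it gains at most $K$. So $X\cap W_d$ is $K$-sparse and has rank $d$. By the proposition, $X$ is not $k$-closed. This proves the claim.

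The distinct points of $X/W$ number at most $|X|/(K+1)$, and they form a $k$-closed set. Indeed, if $k$ points of $X$ are independent modulo $W$, a further point of $X$ in their span involves at least two of them, and so remains a further point modulo $W$.

Now repeat the argument in $V/W$. Each step uses at most $C_0k$ dimensions. After at most $1+\log(m/k)/\log(K+1)$ steps, fewer than $k$ points are left.
\end{proof}

\begin{proof}[Proof of Proposition \ref{elemprop}]
A $1$-sparse set is independent, so we may assume that $K\le c_0p^{1/18}/4$. Let $x_1,\dots,x_d$ be a uniformly random ordered basis chosen from $X$, and let $t=\lfloor\epsilon d\rfloor$ for a small constant $\epsilon$. Put $W_j=x_1+\dots+x_j$. Let $D_0=0$, and obtain $D_j$ from $D_{j-1}+x_j$ by Lemma \ref{select} with $A=2K$, using a fixed rule to break ties. By \eqref{selectdim}, $\dim D_j\le2j$.

We examine $x_1,\dots,x_t$ in turn. Let $A_j$ be the span of the points accepted up to time $j$, so that $A_j\subset W_j\subset D_j$. We accept $x_j$ if it lies outside $D_{j-1}$ and is alone in its leaf over $A_{j-1}$. The span of the accepted points then contains no other point of $X$. It suffices to show that each $x_i$ with $i\le t$ is rejected with probability at most $1/2$.

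At time $j$, choose a representative for each leaf over $A_{j-1}$ which lies outside $D_{j-1}$. Call two representatives \emph{special} if their line in $V/A_{j-1}$ contains a third representative. We claim that, for $j<i\le t$,
\begin{equation}\label{special}
\PP(x_j\text{ and }x_i\text{ are special at time }j)\lesssim1/d .
\end{equation}

Condition on $x_1,\dots,x_{j-1}$. The rest of the basis is a uniformly random basis $\B$ of $X/W_{j-1}$, in random order. Consider a line $\ell$ of $V/A_{j-1}$ with $h_\ell\ge3$ representatives. All pairs of them lie in $\B$ with the same probability $\pi_\ell$. If $\pi_\ell>0$, they are distinct collinear points of $V/W_{j-1}$, and by Lemma \ref{linecount} they carry $\gtrsim h_\ell^2$ triples. Taken over all such $\ell$, these triples form a triple system.

The representatives are $2K$-sparse in $V/D_{j-1}$, and hence in $V/W_{j-1}$. There are at most $Kd$ of them. So Corollary \ref{bases} gives $\sum_\ell h_\ell^2\pi_\ell\lesssim d$. Since $\{x_j,x_i\}$ is a uniformly random pair from $\B$ and $|\B|\ge d/2$, we obtain \eqref{special}.

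Suppose now that $x_i$ is rejected and lies outside $D_{i-1}$. Let $j<i$ be the first index for which the leaf of $x_i$ over $A_j$ contains another point $z$. Then $x_j$ was accepted, and both $x_j$ and $x_i$ are alone in their leaves over $A_{j-1}$. The point $z$ lies in a third leaf on their line. Moreover $z\notin D_{j-1}$, since otherwise $x_i\in A_j+z\subset D_j$. Thus $x_j$ and $x_i$ are special at time $j$.

Finally, at most $\dim D_{i-1}$ of the points $x_i,\dots,x_d$ lie in $D_{i-1}$, so
\[
\PP(x_i\in D_{i-1})\le\frac{2i}{d-i+1}.
\]
Altogether $x_i$ is rejected with probability $O(\epsilon)$, which is at most $1/2$ for small $\epsilon$.
\end{proof}

\section{Fractional configurations}\label{fracsection}

Theorem \ref{fracthm} follows from a version of Proposition \ref{sparseprop} which is valid for all $K$.

\begin{proposition}\label{allK}
If $K\ge1$ and $X$ is $K$-sparse, then every triple system $\T$ on $X$ satisfies
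\[
|\T|\lesssim K\Big(1+\frac{\log K}{\log p}\Big)|X|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{fracthm} assuming Proposition \ref{allK}]
Put $K=c\delta n/(1+\log_p(\delta n))$ for a small constant $c$. Lemma \ref{select} gives a subspace $D$ with $\dim D\le n/K$ such that $X/D$ is $K$-sparse. It is enough to show that $X\subset D$.

Suppose not, so that $K\ge1$. For $x\in X\setminus D$, consider the lines through $x$ which contain at least three points of $X$. If such a line meets $D$ nontrivially, then all but at most one of its points of $X$ lie in the leaf of $x$. These lines therefore account for at most $2K\le\delta n/2$ points other than $x$.

By Lemma \ref{linecount}, the lines which meet $D$ trivially provide a triple system on $X/D$ with $\gtrsim\delta n|X/D|$ triples. For small $c$ this contradicts the proposition.
\end{proof}

To prove the proposition we again make the leaves grow, but now only on average. Let $\sigma_W(x)$ be the size of the leaf of $x$ over $W$, with $\sigma_W(x)=\infty$ if $x\in W$. This is nondecreasing in $W$. Let $Q=\lfloor p^{1/60}\rfloor$ if $p$ exceeds a large absolute constant, and $Q=2$ otherwise. With $Q=2$, what follows is the familiar doubling argument for two-query codes (see \cite{DS}).

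\begin{lemma}\label{grow}
There is an absolute constant $C$ with the following property. Suppose that $X$ is $K$-sparse with $n\ge1$ elements, that $r\ge CK$, and that $\T$ is a triple system with all degrees at most $r$ and $|\T|\ge rn/300$. Then there is a subspace $W$ with $\dim W\lesssim n/r$ such that $\sigma_W(x)\ge Q\sigma_0(x)$ for $\gtrsim n$ elements $x$.
\end{lemma}

\begin{proof}
Call a triple \emph{productive} for $W$ if it contains distinct elements $x,y$ with $\sigma_{W+y}(x)\ge Q\sigma_0(x)$. It suffices to find $W$ with $\dim W\lesssim n/r$ and with $\gtrsim rn$ productive triples. For then $\gtrsim n$ elements $x$ each have $\gtrsim r$ such elements $y$, and we finish by adjoining each element to $W$ independently with probability $1/r$.

For any triple $\{x,y,z\}$ we have $\sigma_y(x)\ge\sigma_0(x)+\sigma_0(z)$. So $W=0$ works if $Q=2$. It also works if, on half of the triples, $\sigma_0$ varies by a factor of at least $Q$.

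In the remaining case, half of the triples each lie in one of the sets
\[
X_j=\{x:\ Q^j\le\sigma_0(x)<Q^{j+2}\}.
\]
Keeping only the $j$ of a suitable parity makes these sets disjoint and retains $|\T|/4$ triples. Discarding the $X_j$ with fewer than $r|X_j|/2400$ triples retains $|\T|/8$. We may treat the remaining $X_j$ separately and add the resulting subspaces. So we assume from now on that
\[
s\le\sigma_0<Q^2s\quad\text{on }X\text{ for some }s,\qquad|\T|\ge rn/2400 .
\]

Let $\lambda$ be a large constant, and put $q=\lambda/r$ and $L=2Q^3s$. Choose a random linearly independent subset $S\subset X$, with probability proportional to
\[
q^{|S|}\exp(-|X\cap G|/L),\qquad\text{where }G=\spa S.
\]
Conditioned on $G$, the set $S$ is a uniformly random basis chosen from $X\cap G$. For any $S_0\subset X$ we have $\PP(S_0\subset S)\le q^{|S_0|}$. Since the empty set has weight one, $\E\exp(|X\cap G|/L)\le(1+q)^n$. Hence
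\begin{equation}\label{gibbs}
\E|S|\le qn,\qquad\E|X\cap G|\le Lqn .
\end{equation}

Let $Z$ be the number of triples with two elements in $S$. We claim that
\begin{equation}\label{Zbound}
\E Z\lesssim qn,
\end{equation}
with a constant independent of $\lambda$. Let $n'$ be the number of distinct points of $X\cap G$. By \eqref{gibbs}, $\E n'\le2Q^3qn$. Apply Lemma \ref{select} to these points, with $W=0$ and $A=\lambda^2Q^3$. This gives $D\subset G$, depending only on $G$, with $\E\dim D\le2qn/\lambda^2$.

Since $p$ is large, $A\le c_0p^{1/18}/2$. So Corollary \ref{bases} shows that the triples with no element in $D$ contribute $\lesssim\E(|S|+n'/A)\lesssim qn$ to $\E Z$.

Let $S^*$ consist of the elements of $S$ which lie in $D$ or share a leaf over $D$ with another element of $S$. As $S$ is independent, $|S^*|\le2\dim D$. Each remaining triple counted by $Z$ contains an element of $S^*$ and a second element of $S$. By Cauchy--Schwarz, these triples contribute at most
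\[
\big(\E|S^*|\big)^{1/2}\Big(\E\sum_{x\in S}|\Gamma(x)\cap S|^2\Big)^{1/2}\lesssim\Big(\frac{qn}{\lambda^2}\Big)^{1/2}(\lambda^2qn)^{1/2}=qn .
\]
This proves \eqref{Zbound}.

Call a triple \emph{light} if it survives in $X/G$ and its span with $G$ contains at most $L$ elements of $X\setminus G$. Adjoining two elements of a light triple to $S$ preserves independence and multiplies the weight by at least $q^2/e$. By \eqref{Zbound}, the expected number of light triples is therefore $\lesssim n/q=rn/\lambda$. Fixing $\lambda$ large, we find an outcome with $|S|\le3qn$ and at most $|\T|/3$ light triples.

Apply Lemma \ref{select} to $G$ with $A=2K$. By \eqref{selectdim} and Lemma \ref{survive}, only $O(\lambda Kn)$ triples fail to survive in the resulting quotient, and hence at most this many fail to survive in $X/G$. For large $C$ this is at most $|\T|/3$.

So a third of the triples survive in $X/G$ and span with $G$ more than $L$ elements of $X\setminus G$. In such a triple, let $y$ have the smallest leaf over $G$, and let $x$ be another of its elements. Then
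\[
\sigma_{G+y}(x)\ge L/2\ge Q\sigma_0(x).
\]
These triples are productive for $G$, and $\dim G\lesssim n/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{allK}]
We must show that $r/K\lesssim1+\log K/\log p$ whenever $(K,r)$ is realized. We may assume that $r$ is an integer and that $r/K$ is large. By Lemma \ref{regular}, after replacing $K$ by $8K$, we have a $K$-sparse configuration $X$ with all degrees between $r/48$ and $r$. Put $n=|X|$.

We construct subspaces $0=D_0\subset D_1\subset\cdots$ with $X/D_j$ being $2K$-sparse. Given $D_j$, apply Lemma \ref{grow} to $X/D_j$ with the surviving triples. Adjoin the resulting $O(n/r)$ dimensions to $D_j$, and apply Lemma \ref{select} with $A=2K$ to obtain $D_{j+1}$.

By \eqref{selectdim}, $|X\cap D_j|\lesssim jKn/r$. Thus, by Lemma \ref{survive}, at least $rn/300$ triples survive in $X/D_j$ as long as $j\le\epsilon r/K$, where $\epsilon$ is a small constant. In this range the construction can be continued, and $|X/D_j|\gtrsim n$.

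Now consider
\[
\Phi_j=\sum_{x\in X}\log\min\big(\sigma_{D_j}(x),\,2KQ\big).
\]
Every term is nondecreasing in $j$, and $\sigma_{D_j}(x)\le2K$ for $x\notin D_j$. So Lemma \ref{grow} gives $\Phi_{j+1}-\Phi_j\gtrsim n\log Q$. Since $0\le\Phi_j\le n\log(2KQ)$, we conclude that
\[
\frac rK\lesssim\frac{\log(2KQ)}{\log Q}\lesssim1+\frac{\log K}{\log p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} T. Abe, H. Terao and M. Wakefield, \emph{The characteristic polynomial of a multiarrangement}, Adv. Math. \textbf{215} (2007), 825--838.

\bibitem{BDWY} B. Barak, Z. Dvir, A. Wigderson and A. Yehudayoff, \emph{Fractional Sylvester--Gallai theorems}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 19213--19219.

\bibitem{BDSS} A. Bhattacharyya, Z. Dvir, S. Saraf and A. Shpilka, \emph{Tight lower bounds for linear 2-query LCCs over finite fields}, Combinatorica \textbf{36} (2016), 1--36.

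\bibitem{dBP} M. de Borbon and D. Panov, \emph{A Miyaoka--Yau inequality for hyperplane arrangements}, preprint, 2024.

\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma \textbf{2} (2014), e4.

\bibitem{DS} Z. Dvir and A. Shpilka, \emph{Locally decodable codes with two queries and polynomial identity testing for depth 3 circuits}, SIAM J. Comput. \textbf{36} (2007), 1404--1434.

\bibitem{GK} V. Guruswami and S. Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016), 161--185.

\bibitem{HSW} J. Huh, B. Schr\"oter and B. Wang, \emph{Correlation bounds for fields and matroids}, J. Eur. Math. Soc. \textbf{24} (2022), 1335--1351.

\bibitem{Ke} L. M. Kelly, \emph{A resolution of the Sylvester--Gallai problem of J.-P. Serre}, Discrete Comput. Geom. \textbf{1} (1986), 101--104.

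\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{Ob} R. Oberlin, \emph{Unions of lines in $F^n$}, arXiv:1412.5569.

\bibitem{SS} N. Saxena and C. Seshadhri, \emph{From Sylvester--Gallai configurations to rank bounds: improved blackbox identity test for depth-3 circuits}, J. ACM \textbf{60} (2013), Art. 33.

\bibitem{Wo} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem{Yo} M. Yoshinaga, \emph{On the freeness of 3-arrangements}, Bull. London Math. Soc. \textbf{37} (2005), 126--134.

\bibitem{Zi} G. M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Contemp. Math. \textbf{90} (1989), 345--359.

\end{thebibliography}

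\end{document}
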